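\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\af}{\varphi^\ddagger}
\newcommand{\QME}{\mathsf{QME}}
\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the effective master equation]{A short proof of the
effective master equation for Lorentzian gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Angelo and Rejzner have shown that, in perturbative algebraic QFT, the
effective average action of a gauge theory obeys an identity of Zinn-Justin
type. Here we obtain this identity from the chain rule and one application of
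the Master Ward Identity to the total interaction, for an arbitrary dependence
on the antifields. We also show that the master equation in a generalised
gauge, a premise of the original proof, is necessary for the result, and we give
the form that the identity takes without it.
\end{abstract}

\maketitle

\section{Introduction}

In a quantum gauge theory, the symmetry of the classical action survives as a
quadratic constraint on the effective action, the Zinn-Justin equation
\cite{ZJ}. The functional renormalisation group \cite{Wetterich} adds to the
action a regulator which breaks this symmetry, and the constraint then acquires
a loop term \cite{Ellwanger}.

On globally hyperbolic spacetimes, a flow equation with a local regulator $q_k$
was constructed in \cite{DDPR}, within perturbative algebraic quantum field
theory (pAQFT). D'Angelo and Rejzner \cite{DR} extended it to gauge theories in
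the Batalin-Vilkovisky (BV) formalism. They pair $q_k$ with an odd source $\eta$,
and prove that the loop term can be traded for a first derivative in $\eta$. The
result is their \textit{effective master equation} \cite[Theorem 5.3]{DR}.

Their proof, the only one we know in this setting, starts from the mean value of
the Quantum Master Equation (QME). The Master Ward Identity turns it into a
time-ordered product of two factors, one of which contains the Koszul
differential. An auxiliary lemma, which uses the Ward identity twice more, moves
the differential out of the product. The brackets with the source and with the
regulator are then evaluated one at a time.

The goal of this paper is a shorter proof. We work with the single local
functional $U$ formed by the interaction, the sources and the regulator. There
is a derivation $d_k$, acting only on the external sources, such that $d_kU$ is
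exactly the amount by which the source and regulator terms change the classical
master equation. The Ward identity for $U$ then states that the Koszul
differential and $d_k$ agree on the generating functional, up to the anomaly,
and this is the theorem. The auxiliary lemma and the separate brackets
disappear. So does the renormalised binary time-ordered product, whose
construction rests on a factorisation theorem for multilocal functionals
\cite{FR}: we need only the $S$-matrix and its first derivative.

The underlying idea is not new. Letting the BRST differential act on the
parameters of the gauge fixing goes back to \cite{KZ,PS}. The source terms are
generated in this way in \cite[Appendix A]{BBHSS}, and the closest statement we
know is the finite-dimensional BV computation of Mikhailov and Schwarz
\cite[Section 2]{MS}. The operator $-d_k$ itself is part of the extended BV
differential of \cite{DR}, although it is not used in the proof given there.
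The Ward identity is applied to the total interaction, without $\eta$, in
\cite[Section 5.1]{DR}. Our contribution is to combine these observations into a
direct proof in the renormalised theory.

One point about the hypothesis should be made clear. In \cite{DR} the
renormalised QME is taken to hold for every gauge fixing, and it is used in a
generalised gauge which depends on $\eta$. We prove the theorem under the same
premise, and we also prove an exact identity without it. We then show that the
premise is necessary, and that it does not follow from the QME in the original
gauge.

Sections \ref{sec:BV} and \ref{sec:gen} fix the notation and recall the
definitions. Section \ref{sec:EME} contains the theorem and its proof. The
hypothesis is discussed in Section \ref{sec:anomalies}, which the proof does not
use.

\section{The BV formalism in pAQFT}\label{sec:BV}

\subsection{Fields and antifields}
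We use the framework of \cite{FR,DR}. On a globally hyperbolic spacetime we
consider a graded multiplet of fields $\ph$, with antifields $\af$ of opposite
parity. The symbol $\int_x$ includes a sum over components. Local functionals
have compact support and may depend on Grassmann-valued external sources.
Derivatives in $\ph$, and in the effective field $\phi$ below, act from the
right; all other derivatives act from the left. For an even functional $F$, the
antibracket is then
\begin{equation}\label{eq:bracket}
\frac12\{F,F\}=\int_x \fd{F}{\ph(x)}\,\fd{F}{\af(x)} \ .
\end{equation}

The gauge-fixed action is $I=I_0+V$. The free part $I_0$ is quadratic, contains
no antifields, and has hyperbolic field equations. The interaction $V$ is an even
local functional, with any dependence on the antifields. The free Koszul
differential is
\[
\delta_0:=\int_x \fd{I_0}{\ph(x)}\,\fd{}{\af(x)} \ .
\]
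It is an odd derivation of the pointwise product. It is also a derivation of the
quantum product $\star$, because $\star$ contracts only fields, and does so with
a bisolution of the free equations, which annihilates $\delta I_0/\delta\ph$.

\subsection{Renormalisation}
We fix renormalised time-ordered products. These are graded symmetric
multilinear maps $T_n$ on local functionals, with $T_0=1$ and
$T_1=\mathrm{id}+O(\hbar)$. For local $F$ and $X$, with $F$ even, we set
\begin{align*}
S(F)&:=\sum_{n\ge0}\frac1{n!}\Big(\frac i\hbar\Big)^nT_n(F,\dots,F)\ ,\\
S(F)\cdot_TX&:=\sum_{n\ge0}\frac1{n!}\Big(\frac i\hbar\Big)^nT_{n+1}(X,F,\dots,F)\ .
\end{align*}
Everything is a formal power series in the couplings, the antifields and the
sources, and $F$ has no term of order zero. The second line is the expression
denoted in the same way in \cite{DR}. By multilinearity, a derivation $d$ which
acts only on external sources satisfies
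\begin{equation}\label{eq:dS}
d\,S(F)=\frac i\hbar\,S(F)\cdot_T dF \ .
\end{equation}

We rely on the \textit{anomalous Master Ward Identity}
\cite{BD,Hollands,FR,Froeb}, which is also the definition of the anomaly. It
states that for every even local $F$ there is a unique local functional $A(F)$,
with no negative powers of $\hbar$, such that
\begin{equation}\label{eq:MWI}
\delta_0S(F)=\frac i\hbar\,S(F)\cdot_T\QME(F)\ ,
\end{equation}
where
\begin{equation}\label{eq:QMEdef}
\QME(F):=\frac12\{I_0+F,I_0+F\}-i\hbar A(F)\ .
\end{equation}
The \textit{renormalised QME} for $F$ is the equation $\QME(F)=0$. It is
equivalent to $\delta_0S(F)=0$, since the map $X\mapsto S(F)\cdot_TX$ has leading
term $T_1$ and is therefore injective.

\section{Generating functionals}\label{sec:gen}

The definitions in this section are those of \cite{DR}. We take compactly
supported sources: $j$ with the parity of $\ph$, $\sigma$ with the parity of
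$\af$, an even function $q_k$ and an odd function $\eta$. Given an even quadratic
form $\ph^2$ on the multiplet, we put
\[
J:=\int_x j\ph\ ,\qquad Q_k:=-\frac12\int_x q_k\ph^2\ ,\qquad
\Theta:=\int_x\Big(\sigma\ph+\frac12\eta\ph^2\Big)\ .
\]
If different fields have different regulators, $q_k$ and $\eta$ carry an index,
which is summed over. The odd functional $\Theta$ acts as a generalised
gauge-fixing fermion:
\[
V_\Theta:=\alpha_\Theta(V):=V\Big(\ph,\af+\fd{\Theta}{\ph}\Big)\ .
\]
The total interaction and the generating functionals are
\[
U:=V_\Theta+J+Q_k\ ,\qquad Z_k:=S(V)^{-1}\star S(U)=:e^{\frac i\hbar W_k}\ ,
\]
and the mean value of a local functional $X$ is
\[
\langle X\rangle:=e^{-\frac i\hbar W_k}
\Big(S(V)^{-1}\star\big[S(U)\cdot_TX\big]\Big)\ .
\]
Here $S(V)^{-1}$ is the $\star$-inverse, while exponentials are pointwise.

The effective field is $\phi:=\delta W_k/\delta j$. The Legendre transform
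$\tilde\Gamma_k(\ph,\af;\phi,\sigma,\eta)$ of $W_k$ in $j$ is understood
perturbatively \cite{DDPR,DR}, and we use only its defining relations
\begin{equation}\label{eq:Legendre}
W_k=\tilde\Gamma_k+\int_x j\phi\ ,\qquad \fd{\tilde\Gamma_k}{\phi}=-j\ .
\end{equation}
The effective average action is $\Gamma_k:=\tilde\Gamma_k-Q_k(\phi)$. In
identities for $\tilde\Gamma_k$, mean values are taken at the source $j$ which
corresponds to $\phi$.

\section{Symmetries}\label{sec:symmetries}

\subsection{The effective master equation}\label{sec:EME}

\begin{theorem}\label{thm:main}
Let $V$ satisfy the renormalised QME, and set
$\mathcal A:=\langle A(V_\Theta+J+Q_k)-A(V_\Theta)\rangle$. Then
\begin{equation}\label{eq:exact}
\delta_0\tilde\Gamma_k+\int_x\Big[\fd{\tilde\Gamma_k}{\phi}\,
\fd{\tilde\Gamma_k}{\sigma}+q_k\fd{\tilde\Gamma_k}{\eta}\Big]
=\langle\QME(V_\Theta)\rangle-i\hbar\mathcal A\ .
\end{equation}
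In particular, if the renormalised QME holds in the generalised gauge as well,
as in \cite{DR}, we have the effective master equation
\begin{equation}\label{eq:EME}
\delta_0\tilde\Gamma_k+\int_x\Big[\fd{\tilde\Gamma_k}{\phi}\,
\fd{\tilde\Gamma_k}{\sigma}+q_k\fd{\tilde\Gamma_k}{\eta}\Big]
=-i\hbar\mathcal A\ .
\end{equation}
\end{theorem}

\begin{proof}
The odd derivation
\[
d_k:=\int_x\Big(j\fd{}{\sigma}-q_k\fd{}{\eta}\Big)
\]
satisfies $d_k\Theta=J+Q_k$. Since $\sigma$ and $\eta$ enter $U$ only through the
shift of $\af$ by $\delta\Theta/\delta\ph$, the chain rule gives
\[
d_kU=\int_x\fd{(J+Q_k)}{\ph}\,\fd{V_\Theta}{\af}\ .
\]
As $I_0$ and $J+Q_k$ contain no antifields, this is exactly the term by which
\eqref{eq:bracket} changes when $J+Q_k$ is added to $I_0+V_\Theta$. Hence
\begin{equation}\label{eq:key}
\QME(U)-d_kU=\QME(V_\Theta)-i\hbar\big(A(U)-A(V_\Theta)\big)\ .
\end{equation}

Both $\delta_0$ and $d_k$ are $\star$-derivations that annihilate $S(V)$, the
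first by hypothesis. They therefore act on $Z_k$ only through $S(U)$, and
\eqref{eq:MWI} and \eqref{eq:dS} give $\delta_0W_k=\langle\QME(U)\rangle$ and
$d_kW_k=\langle d_kU\rangle$. The mean value of \eqref{eq:key} is thus
\[
(\delta_0-d_k)W_k=\langle\QME(V_\Theta)\rangle-i\hbar\mathcal A\ .
\]

Finally, we differentiate the first relation in \eqref{eq:Legendre} in $\af$,
$\sigma$ or $\eta$, at fixed $j$. The terms in which the derivative falls on
$\phi$ cancel by the second relation. So we may replace $W_k$ by $\tilde\Gamma_k$
under these derivatives, and $j=-\delta\tilde\Gamma_k/\delta\phi$ yields
\eqref{eq:exact}.
\end{proof}

\begin{remark}
Equation \eqref{eq:EME} is Theorem 5.3 of \cite{DR}, with the same $\mathcal A$.
The condition $\QME(V_\Theta)=0$ is stated there before the theorem, and the
proof starts from it. The right-hand side is printed in \cite{DR} as
$+i\hbar\mathcal A$. With the anomaly normalised by \eqref{eq:QMEdef}, as it is
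there, the sign is the one in \eqref{eq:EME}. The same sign comes out of the last
identity for $Z_k$ in the original proof, once the factor $i/\hbar$ is divided
out.
\end{remark}

\begin{remark}
We did not use the form of $\ph^2$. It can be replaced, in both $Q_k$ and
$\Theta$, by any even local expression in the fields and their derivatives.
\end{remark}

\begin{remark}
Spacetime cutoffs may leave boundary terms in the QME; see \cite{RS}. If
$\QME(V)\neq0$, then $\delta_0$ also acts on $S(V)^{-1}$, and the same proof adds
to the right-hand side of \eqref{eq:exact} the term
\[
-e^{-\frac i\hbar W_k}\Big(S(V)^{-1}\star\big[S(V)\cdot_T\QME(V)\big]\star Z_k\Big)\ .
\]
\end{remark}

\subsection{Anomalies and the generalised gauge}\label{sec:anomalies}

We first describe what follows from the QME for $V$ alone.

\begin{proposition}\label{prop:equiv}
Let $\QME(V)=0$. Then the right-hand side of \eqref{eq:exact} equals
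\begin{equation}\label{eq:trueanomaly}
-i\hbar\,\big\langle A(V_\Theta+J+Q_k)-\alpha_\Theta(A(V))\big\rangle\ .
\end{equation}
Moreover, \eqref{eq:EME} holds if and only if $\QME(V_\Theta)=0$, that is, if and
only if $A(\alpha_\Theta(V))=\alpha_\Theta(A(V))$.
\end{proposition}

\begin{proof}
The map $\alpha_\Theta=\exp\{\Theta,\,\cdot\,\}$ fixes $I_0$, and it preserves
the antibracket by the Jacobi identity. Therefore
\[
\QME(V_\Theta)=\alpha_\Theta\Big(\frac12\{I,I\}\Big)-i\hbar A(V_\Theta)
=i\hbar\big(\alpha_\Theta(A(V))-A(V_\Theta)\big)\ ,
\]
which gives \eqref{eq:trueanomaly}. By \eqref{eq:exact}, equation \eqref{eq:EME}
is equivalent to $\langle\QME(V_\Theta)\rangle=0$. The mean value has leading
term $T_1$, so it is injective.
\end{proof}

In the unrenormalised theory $A$ is the BV Laplacian, which commutes with
$\alpha_\Theta$, and the condition is automatic. In general, canonical
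transformations preserve the QME only after a quantum correction
\cite[Section 8.6]{GPS}. We now show that, after renormalisation, the condition
depends on the choice of time-ordered products in a way that $S(V)$ does not
detect.

Consider $SU(N)$ Yang-Mills theory in Lorenz gauge on four-dimensional Minkowski
space, with potential $a^r_\mu$, ghosts $c^r,\bar c^r$, Nakanishi-Lautrup field
$b^r$ and structure constants $f^{rst}$. As in \cite{DR}, we take
$\ph^2=a^{r\mu}a^r_\mu+\bar c^rc^r$. We choose $\eta\neq0$ supported in the region
where the cutoffs equal one. In that region, up to non-zero constants, the only
terms of $V$ which contain $a^\ddagger$, $b$ and $\bar c$ are, respectively,
\begin{equation}\label{eq:YM}
\int_x a^{\ddagger r\mu}D_\mu c^r\ ,\qquad \int_x\bar c^{\ddagger r}b^r\ ,\qquad
\int_x f^{rst}\bar c^r\partial^\mu(a^s_\mu c^t)\ .
\end{equation}

\begin{proposition}\label{prop:YM}
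In this theory, for every renormalised $S$-matrix $S$ there is another one, $S'$,
such that $S'(V)=S(V)$, while $\delta_0S(V_\Theta)$ and $\delta_0S'(V_\Theta)$ do
not both vanish.
\end{proposition}

\begin{proof}
We use the following part of the main theorem of renormalisation \cite{BDF}. Let
$\zeta=\mathrm{id}+O(\hbar)$ be a formal power series on local functionals, with
$\zeta(0)=0$ and $\zeta'(0)=\mathrm{id}$, which depends on the fields only through
its argument. Suppose that $\zeta(F+G+H)=\zeta(F+G)-\zeta(G)+\zeta(G+H)$ whenever
$\supp F\cap\supp H=\emptyset$. Then $S\circ\zeta$ is again a renormalised
$S$-matrix.

For a local $F$, define the local densities
\begin{gather*}
F_1(x):=\int_y\frac{\delta^2F}{\delta b^r(x)\,\delta c^r(y)}\ ,\qquad
F_2^{rs}(x):=\int_y\frac{\delta^2F}{\delta\bar c^r(x)\,\delta c^s(y)}\ ,\\
F_3^{rs}(x):=\int_y(y-x)_\mu\frac{\delta^2F}{\delta\bar c^r(x)\,\delta a^s_\mu(y)}\ .
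\end{gather*}
They are linear in $F$ and supported in $\supp F$. Thus, for a constant
$\gamma\neq0$, the map
\[
\zeta(F):=F+\gamma\hbar\int_xF_1F_2^{rs}F_3^{rs}
\]
has the required properties. It also respects Poincar\'e and colour symmetry,
ghost number and power counting. We set $S':=S\circ\zeta$.

No monomial of $V$ contains both $b$ and $c$, so $\zeta(V)=V$ and $S'(V)=S(V)$.
For $F=V_\Theta$, the shift of $\bar c^\ddagger$ in \eqref{eq:YM} produces a term
$\eta\,c^rb^r$, so $F_1$ is a non-zero multiple of $\eta$. On $\supp\eta$, modulo
terms proportional to $\eta(x)$, the densities $F_2^{rs}$ and $F_3^{rs}$ are
non-zero multiples of $f^{rst}\partial^\mu a^t_\mu$ and $f^{rst}c^t$. Since
$\eta(x)^2=0$ and $f^{rst}f^{rsu}=N\delta^{tu}$, we find
\[
\zeta(V_\Theta)=V_\Theta+\hbar Y\ ,\qquad
Y=\kappa\int_x\eta\,c^r\partial^\mu a^r_\mu\ ,\qquad\kappa\neq0\ .
\]
If both $\delta_0S(V_\Theta)$ and $\delta_0S'(V_\Theta)$ vanished, we would have,
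with the anomaly of $S$,
\[
0=\QME(V_\Theta+\hbar Y)-\QME(V_\Theta)
=\hbar\int_x\fd{Y}{\ph}\,\fd{V_\Theta}{\af}+O(\hbar^2)\ .
\]
At $a=0$ the last integral is a non-zero multiple of
$\int_x\eta\,c^r\Box c^r$, which does not vanish identically.
\end{proof}

Consequently, if $S$ satisfies the renormalised QME for $V$, then so does $S'$,
and by Proposition \ref{prop:equiv} at least one of them violates
\eqref{eq:EME}. The discrepancy is supported in $\supp\eta$, so it is not an
effect of the cutoffs.

\section{Conclusions}

The effective master equation is the mean value of the local identity
\eqref{eq:key}, which is an instance of the chain rule. In the form given in
\cite{DR}, it is equivalent to the renormalised QME in the generalised gauge, and
this is a normalisation condition on time-ordered products with insertions of
$\eta$. When the condition is not imposed, the left-hand side keeps its
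Zinn-Justin form and the anomaly term is given by \eqref{eq:trueanomaly}.

\end{document}
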